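\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\def\RR{\mathbb R}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}
\def\PP{\mathbb P}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Typical growth of Birkhoff sums by explicit perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayart, Buczolich and Heurteaux showed that the Birkhoff sums $\sum_{j<n}f(x+j\alpha)$ of a generic continuous function with zero mean have growth exponent $1/2$ for almost every $(\alpha,x)$, and exponent $1$ for a residual set of $(\alpha,x)$. We give short proofs of these results, in their original generality, by means of two explicit functions. For a fixed transformation we obtain more: a generic function has no slow point at all.
\end{abstract}

\maketitle

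\section{Introduction}

Consider a continuous function $f$ with zero mean on $\TT=\RR/\ZZ$ and an irrational number $\alpha$. By equidistribution, the sums $S_{n,\alpha}f(x)=\sum_{j=0}^{n-1}f(x+j\alpha)$ are $o(n)$. Bayart, Buczolich and Heurteaux \cite{BBH} determined how far this can be improved for typical $f$, $\alpha$ and $x$. Our aim is to prove their theorems in a simpler way. Functions are real-valued below; the complex case is the same.

Let us first keep the transformation fixed. Throughout, $T$ is a uniquely ergodic homeomorphism of an infinite compact metric space $(\Omega,d)$, all of whose orbits are dense, and $\mu$ is its invariant probability measure. We write $\mathcal C_0(\Omega)$ for the Banach space of continuous functions with zero mean, and $S_{n,T}f=\sum_{j=0}^{n-1}f\circ T^j$. Given $\psi:\NN\to(0,+\infty)$, the set of fast points of $f$ is
$$\mathcal E_\psi(f)=\left\{x\in\Omega;\ \limsup_n\frac{|S_{n,T}f(x)|}{\psi(n)}=+\infty\right\},$$
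and the other points are called slow.

The study of this set goes back to Krengel \cite{Kr}. If $\psi(n)=o(n)$ and $f$ is generic, it has full measure by Liardet and Voln\'y \cite{LV}, and it is residual by \cite[Theorem 1.1]{BBH}. For circle rotations, its complement has Hausdorff dimension zero \cite[Theorem 1.5]{BBH}. The proofs in \cite{BBH} use towers, as do the recent constructions of slowly converging averages in \cite{Ry,PR}. Further results on large sums over circle rotations are in \cite{AKS,Ko}. We need no tower, and we reach a stronger conclusion.

\begin{theorem}\label{thm:every}
If $\psi(n)=o(n)$, then $\mathcal E_\psi(f)=\Omega$ for all $f$ in a residual subset of $\mathcal C_0(\Omega)$.
\end{theorem}

Now let the rotation vary. Let $G\neq\{0\}$ be a compact connected metrizable abelian group with Haar probability measure $\mu$. We put $\PP=\mu\otimes\mu$ and $S_{n,u}f(x)=\sum_{j=0}^{n-1}f(x+ju)$. The central result of \cite{BBH} is its Theorem 1.2, which identifies $1/2$ as the almost sure exponent.

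\begin{theorem}[Bayart, Buczolich, Heurteaux]\label{thm:measure}\leavevmode
\begin{enumerate}[(i)]
\item If $f\in L^2(G)$ has zero mean and $\nu>1/2$, then $S_{n,u}f(x)=o(n^\nu)$ for $\PP$-almost every $(u,x)$.
\item Every $f$ in a residual subset of $\mathcal C_0(G)$ satisfies
$$\limsup_n\frac{|S_{n,u}f(x)|}{\sqrt n}=+\infty\quad\text{for $\PP$-almost every }(u,x).$$
\end{enumerate}
\end{theorem}

The difficult part is (ii), and the only earlier proof known to us is the original one. It builds a fine partition of $G$, puts random signs on the cells, applies the law of the iterated logarithm, selects the signs by Fubini's theorem, and finally approximates the resulting step function by a continuous one with zero mean. We replace this whole construction by the function
$$g_t(x)=\sin\big(t\im\gamma(x)\big),$$
where $\gamma$ is any nontrivial character and $t$ is large. On the circle, this is $\sin(t\sin2\pi x)$. It is already continuous, it has zero mean because it is odd, and its values along an orbit become independent as $t\to+\infty$ because a nonzero polynomial has finitely many roots.

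In the sense of category the exponent is $1$. This is \cite[Theorem 1.3 and Corollary 1.4]{BBH}, and it follows at once from Theorem \ref{thm:every}.

\begin{theorem}[Bayart, Buczolich, Heurteaux]\label{thm:category}
If $\psi(n)=o(n)$, then
$$\mathcal R^*=\left\{(f,u,x);\ \limsup_n\frac{|S_{n,u}f(x)|}{\psi(n)}=+\infty\right\}$$
is residual in $\mathcal C_0(G)\times G^2$. Moreover, $\{u;\ (f,u,0)\in\mathcal R^*\}$ is residual in $G$ for all $f$ in a residual subset of $\mathcal C_0(G)$.
\end{theorem}

We end with the circle. In \cite[Theorem 1.6]{BBH}, a $\xi$-H\"older function is found whose slow points for $\psi(n)=n^\nu$ have dimension at most $\sqrt{\xi/(1-\nu)}$, for each $\nu\in(0,1-\xi)$. Question 5.3 there asks whether the bound is optimal. It is not.

\begin{theorem}\label{thm:holder}
Let $\alpha$ be irrational and $\xi\in(0,1)$. There is a $\xi$-H\"older function $f$ on $\TT$ with zero mean such that $\limsup_n|S_{n,\alpha}f(x)|/n^\nu=+\infty$ for all $x\in\TT$ and all $\nu<1-\xi$.
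\end{theorem}

No result of \cite{BBH} is used, but we keep three of its ideas: the orthogonality behind Theorem \ref{thm:measure}(i), the comparison with a random walk, and the Baire argument by perturbation of trigonometric polynomials. Our contribution is the choice of the perturbations.

\section{Two preliminary lemmas}

A sequence of nonnegative real numbers has infinite upper limit exactly when it is unbounded, so we work with suprema from now on.

The first lemma gives a function whose sums are large at every point. Its proof applies the classical Lipschitz regularization by an infimum (see \cite{McS}) along orbits. The ball $U$ serves as a marker, a familiar device in topological dynamics (see \cite{Li}).

\begin{lemma}\label{lem:large}
For every $N\geq1$ there is $f\in\mathcal C_0(\Omega)$ such that $\|f\|_\infty\leq1$ and
$$\max_{1\leq n\leq4N}|S_{n,T}f(x)|\geq N/2\quad\text{for all }x\in\Omega.$$
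\end{lemma}

\begin{proof}
Fix $a\in\Omega$. Its orbit is dense, hence infinite, so some open ball $U=B(a,2r)$ is disjoint from $TU,\dots,T^{4N}U$. The open sets $T^{-k}B(a,r)$, $k\in\ZZ$, cover $\Omega$. By compactness, those with $|k|\leq R$ suffice, for some $R\geq1$. Define
$$g(x)=\min_{k\in\ZZ}\Big(|k|+\frac Rr\,d(T^kx,a)\Big),\qquad f=g\circ T-g.$$
The choice of $R$ gives $g<2R$. Hence any index $k$ realizing the minimum satisfies $|k|<2R$ and $T^kx\in U$. In particular $g$ is the minimum of finitely many continuous functions, and $f\in\mathcal C_0(\Omega)$. Shifting the index by one shows that $|f|\leq1$.

Let $x\in\Omega$. At most one of the points $T^jx$, $0<j<4N$, lies in $U$. So, for $p=N$ or for $p=3N$, the point $y=T^px$ satisfies $T^ky\notin U$ whenever $|k|<N$. An index $k$ realizing $g(y)$ then has $|k|\geq N$; let $\sigma=\pm1$ be its sign. Using the index $k-\sigma N$ at the point $T^{\sigma N}y$, we get $g(T^{\sigma N}y)\leq g(y)-N$. Since $S_{n,T}f=g\circ T^n-g$, this says that
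$$S_{p,T}f(x)-S_{p+\sigma N,T}f(x)\geq N,$$
where $S_{0,T}f=0$. One of these two sums has modulus at least $N/2$.
\end{proof}

The second lemma is standard. It is here that the connectedness of $G$ enters.

\begin{lemma}\label{lem:haar}
Every nontrivial character $\gamma$ of $G$ maps $\mu$ to the uniform measure on the unit circle. For every integer $m\neq0$, the map $u\mapsto mu$ preserves $\mu$.
\end{lemma}

\begin{proof}
The connected subgroup $\gamma(G)\neq\{1\}$ is the whole circle. So $\gamma^m$ is a nontrivial character, and $\int\gamma(u)^m\,d\mu(u)=\int\gamma(mu)\,d\mu(u)=0$. These are the nontrivial Fourier coefficients of the two image measures.
\end{proof}

Let $G_0$ be the set of $u$ such that $\gamma(u)\neq1$ for all nontrivial characters $\gamma$. There are countably many characters, so $G_0$ has full measure by Lemma \ref{lem:haar}, and is therefore dense. Summing a geometric series gives $|S_{n,u}\gamma|\leq2/|1-\gamma(u)|$. Thus every trigonometric polynomial $h$ with zero mean satisfies
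\begin{equation}\label{eq:bounded}
\sup_n\|S_{n,u}h\|_\infty<+\infty\qquad(u\in G_0).
\end{equation}
These polynomials are dense in $\mathcal C_0(G)$. Consequently, translation by any $u\in G_0$ is uniquely ergodic and has dense orbits.

\section{Typical growth of Birkhoff sums - I}

We begin with the two statements in which the growth is almost linear. Recall that unique ergodicity implies $\|S_{n,T}h\|_\infty=o(n)$ for all $h\in\mathcal C_0(\Omega)$ \cite[Theorem 6.19]{Wa}.

\begin{proof}[Proof of Theorem \ref{thm:every}]
It suffices to show that each of the sets
$$\mathcal U_k=\{f\in\mathcal C_0(\Omega);\ \forall x\in\Omega,\ \exists n\geq1,\ |S_{n,T}f(x)|>k\psi(n)\},\qquad k\geq1,$$
is open and dense. The complement of $\mathcal U_k$ is the projection of a closed subset of $\mathcal C_0(\Omega)\times\Omega$, so it is closed because $\Omega$ is compact. Next, let $h\in\mathcal C_0(\Omega)$ and $\delta>0$. Since $k\psi(n)+\|S_{n,T}h\|_\infty=o(n)$, we have for large $N$
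$$\max_{1\leq n\leq4N}\big(k\psi(n)+\|S_{n,T}h\|_\infty\big)<\delta N/2.$$
With $f$ given by Lemma \ref{lem:large}, it follows that $h+\delta f\in\mathcal U_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:category}]
The set $\mathcal R^*=\bigcap_k\bigcup_n\{|S_{n,u}f(x)|>k\psi(n)\}$ is a $G_\delta$. Let $D\subset G_0$ be countable and dense in $G$. Applying Theorem \ref{thm:every} to the translation by each $u\in D$, we obtain a residual set $\mathcal R\subset\mathcal C_0(G)$ with $\mathcal R\times D\times G\subset\mathcal R^*$. Hence $\mathcal R^*$ is dense. For $f\in\mathcal R$, the set $\{u;\ (f,u,0)\in\mathcal R^*\}$ is a $G_\delta$ containing $D$.
\end{proof}

\section{Typical growth of Birkhoff sums - II}

This section contains the proof of Theorem \ref{thm:measure}. Of what precedes, only Lemma \ref{lem:haar} and \eqref{eq:bounded} are needed. The upper bound is the bisection argument of Rademacher and Menshov, which stationarity reduces to one recursion.

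\begin{proof}[Proof of Theorem \ref{thm:measure}, part (i)]
We may assume that $\|f\|_2=1$. For $j\neq k$, the substitution $y=x+ju$ and Lemma \ref{lem:haar} give
$$\int_{G^2}f(x+ju)f(x+ku)\,d\PP=\int_Gf(y)\int_Gf\big(y+(k-j)u\big)\,d\mu(u)\,d\mu(y)=0.$$
So $S_n(u,x)=S_{n,u}f(x)$ has norm $\sqrt n$ in $L^2(\PP)$. Put $A_N=\max_{n\leq N}|S_n|$ and $A'_N(u,x)=A_N(u,x+Nu)$. These two functions have the same distribution, and $A_{2N}\leq|S_N|+\max(A_N,A'_N)$. Therefore
$$\|A_{2N}\|_2\leq\sqrt N+\sqrt2\,\|A_N\|_2,$$
and by induction
\begin{equation}\label{eq:max}
\|A_{2^k}\|_2\leq(k+1)2^{k/2}.
\end{equation}
For $\nu>1/2$, the series $\sum_k2^{-2k\nu}A_{2^k}^2$ is thus integrable, so $2^{-k\nu}A_{2^k}\to0$ almost everywhere. Finally, $|S_n|/n^\nu\leq2^\nu\,2^{-k\nu}A_{2^k}$ when $2^{k-1}<n\leq2^k$.
\end{proof}

For the lower bound, we set
$$Mf(u,x)=\sup_{n\geq1}\frac{|S_{n,u}f(x)|}{\sqrt n}.$$
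Fix a nontrivial character $\gamma$ and let $g_t=\sin(t\im\gamma)$. This function is continuous and odd, so $g_t\in\mathcal C_0(G)$, and $\|g_t\|_\infty\leq1$.

We shall use Weyl's criterion. If $\rho_t$ are probability measures on a compact metrizable abelian group and $\int\chi\,d\rho_t\to0$ for each nontrivial character $\chi$, then $\rho_t$ converges weakly to the Haar measure $\rho$. In particular, $\liminf_t\rho_t(O)\geq\rho(O)$ for every open set $O$. Obtaining independence of sines from this criterion is a classical idea of Kac and Steinhaus (see \cite{Kac}). Here the frequencies are the numbers $\im\gamma(x+ju)$.

\begin{lemma}\label{lem:sine}
For every $C>0$, we have $\PP(Mg_t>C)\to1$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Let $K=\prod_{j\geq0}\RR/2\pi\ZZ$, with Haar measure $\rho$, and let $\rho_t$ be the image of $\PP$ under the map
$$(u,x)\longmapsto\big(t\im\gamma(x+ju)\big)_{j\geq0}\in K.$$
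For $\theta\in K$, put $W_n(\theta)=\sum_{j<n}\sin\theta_j$. The set $O=\bigcup_n\{|W_n|>C\sqrt n\}$ is open and $\PP(Mg_t>C)=\rho_t(O)$. It is therefore enough to check that $\rho(O)=1$ and that $\rho_t\to\rho$.

Under $\rho$, the variables $\sin\theta_j$ are independent and identically distributed, with mean $0$ and variance $1/2$. By the central limit theorem,
$$\rho\Big(\limsup_n\frac{W_n}{\sqrt n}\geq2C\Big)\geq\lim_n\rho\Big(\frac{W_n}{\sqrt n}\geq2C\Big)>0.$$
The event on the left is a tail event, so it has probability $1$ by Kolmogorov's zero-one law. It is contained in $O$, whence $\rho(O)=1$.

A nontrivial character of $K$ has the form $\chi(\theta)=\exp(i\sum_jm_j\theta_j)$, where $Q(z)=\sum_jm_jz^j$ is a nonzero polynomial with integer coefficients. Now
$$\sum_jm_j\im\gamma(x+ju)=\im\big(\gamma(x)\,Q(\gamma(u))\big).$$
Since $\gamma(x)$ is uniform on the circle, integrating first in $x$ gives
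$$\int_K\chi\,d\rho_t=\int_GJ\big(t\,|Q(\gamma(u))|\big)\,d\mu(u),$$
where
$$J(s)=\frac1{2\pi}\int_0^{2\pi}e^{is\sin v}\,dv=\frac1\pi\int_{-1}^1\frac{e^{isy}}{\sqrt{1-y^2}}\,dy.$$
We have $|J|\leq1$, and $J(s)\to0$ as $s\to+\infty$ by the Riemann--Lebesgue lemma. As $Q$ has finitely many roots and $\gamma(u)$ is uniform, $Q(\gamma(u))\neq0$ for almost every $u$. By dominated convergence $\int\chi\,d\rho_t\to0$, and Weyl's criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}, part (ii)]
For $k\geq1$, let
$$\mathcal V_k=\{f\in\mathcal C_0(G);\ \PP(Mf>k)>1-1/k\}.$$
If $f\in\bigcap_k\mathcal V_k$, then $Mf=+\infty$ almost everywhere. Each $\mathcal V_k$ is open by Fatou's lemma, because $f_l\to f$ implies $\{Mf>k\}\subset\liminf_l\{Mf_l>k\}$.

To see that $\mathcal V_k$ is dense, take $\delta>0$ and a trigonometric polynomial $h$ with zero mean. By \eqref{eq:bounded}, $Mh$ is finite almost everywhere, so $\PP(Mh\leq C)>1-1/(2k)$ for some $C>0$. Lemma \ref{lem:sine} gives $t$ such that $\PP(\delta Mg_t>C+k)>1-1/(2k)$. Where both events occur,
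$$M(h+\delta g_t)\geq\delta Mg_t-Mh>k.$$
Hence $h+\delta g_t\in\mathcal V_k$.
\end{proof}

\section{H\"older functions and rotations of the circle}

For a rotation, a single sinusoid can take the place of the function in Lemma \ref{lem:large}, and its H\"older norm is easy to estimate. We fix $\alpha$ irrational and $\xi\in(0,1)$, and write $\|f\|_\xi=\|f\|_\infty+\sup_{x\neq y}|f(x)-f(y)|/|x-y|^\xi$.

\begin{lemma}\label{lem:holder}
For infinitely many $N$, there is a trigonometric polynomial $f$ with zero mean such that $\|f\|_\xi\leq8$ and
$$\max_{1\leq n\leq N}|S_{n,\alpha}f(x)|\geq\frac{N^{1-\xi}}{4\pi}\quad\text{for all }x\in\TT.$$
\end{lemma}

\begin{proof}
By Dirichlet's theorem, infinitely many $q\geq3$ satisfy $0<\eta<1/q$, where $\eta=\operatorname{dist}(q\alpha,\ZZ)$. Put $N=\lfloor1/\eta\rfloor\geq q$ and
$$g(x)=\cos(2\pi qx),\qquad f(x)=\frac{g(x+\alpha)-g(x)}{2\pi\eta\,q^\xi}.$$
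Then $f$ is a sinusoid of frequency $q$ and amplitude at most $q^{-\xi}$. So
$$|f(x)-f(y)|\leq2\pi q^{-\xi}\min(1,q|x-y|)\leq2\pi|x-y|^\xi,$$
and $\|f\|_\xi\leq8$. The points $q(x+n\alpha)$, $0\leq n\leq N$, cut $\TT$ into arcs of length at most $\eta<1/3$. Hence one of the values $g(x+n\alpha)$ is at least $1/2$ and another is at most $-1/2$. One of these two differs from $g(x)$ by at least $1/2$, and for that $n$,
$$|S_{n,\alpha}f(x)|=\frac{|g(x+n\alpha)-g(x)|}{2\pi\eta\,q^\xi}\geq\frac{N^{1-\xi}}{4\pi},$$
because $1/\eta\geq N\geq q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Let $X$ be the closure of the trigonometric polynomials with zero mean in the Banach space of $\xi$-H\"older functions. Define $\mathcal U_k$ as in the proof of Theorem \ref{thm:every}, with $\psi(n)=n^{1-\xi}/\log(n+1)$. Then $\mathcal U_k\cap X$ is open in $X$. If $h\in X$ is a trigonometric polynomial, \eqref{eq:bounded} gives
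$$\max_{1\leq n\leq N}\big(k\psi(n)+\|S_{n,\alpha}h\|_\infty\big)=o(N^{1-\xi}).$$
So for any $\delta>0$, Lemma \ref{lem:holder} with $N$ large yields $f\in X$ with $\|f\|_\xi\leq8$ and $h+\delta f\in\mathcal U_k$. Thus $\mathcal U_k\cap X$ is dense in $X$. By Baire's theorem $X\cap\bigcap_k\mathcal U_k$ is nonempty, and any of its elements has the required property.
\end{proof}

\section{Further remarks}

The logarithmic refinements in \cite[Remarks 4.2 and 4.5]{BBH} also follow from the proofs above.

\subsection{The upper bound}
By \eqref{eq:max}, the series $\sum_{k\geq1}2^{-k}k^{-3-2\varepsilon}A_{2^k}^2$ is integrable for every $\varepsilon>0$. Hence $n^\nu$ may be replaced by $\sqrt n\,(\log n)^{3/2+\varepsilon}$ in Theorem \ref{thm:measure}(i).

\subsection{The lower bound}
The proof of Lemma \ref{lem:sine} uses the normalization $\sqrt n$ only through the fact that $|W_n|/\sqrt n$ is almost surely unbounded. The Hartman--Wintner law of the iterated logarithm \cite{HW} gives $\limsup_n|W_n|/\sqrt{n\log\log n}=1$ almost surely. So in Theorem \ref{thm:measure}(ii), $\sqrt n$ may be replaced by any $\psi(n)\geq1$ with $\psi(n)=o(\sqrt{n\log\log n})$.

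\end{document}
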